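\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Rankin-Selberg gamma factors via base change]{Rankin-Selberg Gamma Factors of Finite General Linear Groups via Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ye and Zelingher that expresses Rankin-Selberg gamma factors over a finite field in terms of Gauss sums, or equivalently in terms of tensor product epsilon factors. It uses neither the local Langlands correspondence nor representations of $p$-adic groups. The ratio of the two sides has absolute value one over every extension of the ground field, and this forces it to be a root of unity. An integrality argument then shows that it equals one.
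\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Green \cite{Green55} parameterized the irreducible cuspidal representations of $\GL_n(k)$, where $k$ is a field with $q$ elements, by Frobenius orbits of characters of the degree $n$ extension $k_n$. A few years later, Kondo \cite{Kondo63} evaluated the matrix Gauss sum of such a representation as a classical Gauss sum of its parameter. Nien \cite{Nien17} obtained a similar formula for the $n \times 1$ Rankin-Selberg gamma factor, and Nien and Zhang \cite[Conjecture 2.2]{NienZhang18} proposed an extension to the $n \times m$ factor. Ye and Zelingher \cite{YeZelingher21} corrected and proved this conjecture. Their result is that for $n > m$, the cuspidal representations $\pi_f$ and $\pi_g$ attached to characters $\alpha$ of $k_n^\times$ and $\beta$ of $k_m^\times$ satisfy
\begin{equation}\label{eqn:main}
\gamma(\pi_f \times \pi_g, \psi) = (-1)^{nm} q^{-nm+\frac{m(m+1)}{2}} \beta(-1)^{n-1} \prod_{i=0}^{d-1} \tau(\alpha\beta^{q^i}, \psi_l),
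\end{equation}
where $d = \gcd(n,m)$, $l = \mathrm{lcm}(n,m)$, and $\tau(\cdot, \psi_l)$ is a Gauss sum over $k_l$. Up to an explicit constant, the right hand side is the tensor product epsilon factor $\epsilon_0(\pi_f \times \pi_g, \psi)$.

Although \eqref{eqn:main} is an identity between finite sums, the proofs known to us pass through $p$-adic groups. The one in \cite{YeZelingher21} combines a comparison with level zero gamma factors \cite{NienZhang18, Ye19}, the local Langlands correspondence with its preservation of epsilon factors of pairs \cite{HarrisTaylor01, Henniart00}, and the explicit form of that correspondence in level zero \cite{SilbergerZink08}. Yang's proof \cite{Yang19} also works with level zero supercuspidal representations. The extension to generic representations in \cite{Zelingher23} takes the cuspidal formula as an input.

The proof given here stays over finite fields. Apart from basic facts on Whittaker vectors and cuspidal representations, it quotes Green's character formula, the Hasse-Davenport relation, and the rationality of $L$-functions of abelian character sums. The last of these is the only geometric input, and it is used qualitatively: no cohomology group is computed and no estimate for Frobenius eigenvalues is needed.

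Section \ref{sec:green} fixes notation and recalls Green's formula. In Section \ref{sec:shahidi}, we see that the ratio $c$ of the two sides of \eqref{eqn:main} makes sense for all pairs of generic representations, has absolute value $1$, and equals $1$ if one of the two is a principal series representation. The results of that section are due to Soudry and Zelingher \cite{SoudryZelingher23} and to Nien \cite{Nien17}. We include their proofs, so that the whole argument can be seen.

The new part consists of two steps. In Section \ref{sec:base_change}, we form the same ratio $c_r$ over $k_r$. It is an integral combination of geometric progressions in $r$, and $|c_r| = 1$ leaves room for only one progression. Over $k_l$ both representations become principal series, so $c^l = 1$. In Section \ref{sec:tensor}, we let $\alpha$ and $\beta$ vary. The Fourier coefficients of $c$ are averages of roots of unity and are also algebraic integers, and this gives $c = 1$.

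Both steps draw on older ideas. Sums of Deligne-Lusztig characters were studied as functions of the ground field by Reeder \cite{Reeder07}, and later in \cite{LiuMaShi, ShiWang26}, in order to compute multiplicities; see also \cite{Cotner26} for another use of base change. The expansion of Bessel functions in characters of a torus is due to Curtis \cite{Curtis93}, and its integrality appears in \cite{BonnafeKessar08}. Our last step is the classical argument of Burnside and Higman \cite{Higman40} on units of finite order in group rings.

\section{Gauss sums and Green's parameterization}\label{sec:green}

\subsection{Parameters}

Let $p$ be the characteristic of $k$. Fix a non-trivial additive character $\psi$ of $k$, and put $\psi_n = \psi \circ \mathrm{Tr}_{k_n/k}$. As in \cite{Macdonald80, YeZelingher21}, the character groups $\Gamma_n$ of $k_n^\times$ are embedded by the norm maps in their direct limit $\Gamma$. If $F\gamma = \gamma^q$, then $\Gamma_n$ is the group of fixed points of $F^n$. For $\gamma \in \Gamma_n$, put
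$$\tau(\gamma, \psi_n) = -\sum_{x \in k_n^\times} \gamma(x^{-1}) \psi_n(x).$$
This sum depends only on the $F$-orbit of $\gamma$. It equals $1$ if $\gamma = 1$, and has absolute value $q^{n/2}$ otherwise. The Hasse-Davenport relation \cite[5.12]{Deligne73} says that $\tau(\gamma, \psi_{nr}) = \tau(\gamma, \psi_n)^r$.

A \emph{parameter} of degree $n$ is an $F$-stable multiset $a$ of $n$ elements of $\Gamma$. We write $a + b$ for the union of two multisets, $ab$ for the multiset of pairwise products, and $a^{-1}$ for the multiset of inverses. Every parameter is a sum of $F$-orbits. We define $\tau(a)$ by $\tau(a+b) = \tau(a)\tau(b)$, and by $\tau(f) = \tau(\gamma, \psi_n)$ for an orbit $f \ni \gamma$ of degree $n$. Let $\omega_a \in \Gamma_1$ be the product of the elements of $a$.

Any $\alpha \in \Gamma_n$ gives a parameter $[\alpha]_n = \{\alpha, \alpha^q, \dots, \alpha^{q^{n-1}}\}$, which may have repetitions. We have $\omega_{[\alpha]_n} = \alpha|_{k^\times}$, and $\tau([\alpha]_n) = \tau(\alpha, \psi_n)$ by Hasse-Davenport. Let $d = \gcd(n,m)$ and $l = \mathrm{lcm}(n,m)$. The element $(1,1)$ generates a subgroup of order $l$ in $\Z/n\Z \times \Z/m\Z$, whose cosets are represented by $(0,i)$ for $0 \le i < d$. Hence, for $\beta \in \Gamma_m$, we have $[\alpha]_n[\beta]_m = \sum_{i=0}^{d-1} [\alpha\beta^{q^i}]_l$ and
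\begin{equation}\label{eqn:product_of_orbits}
\tau([\alpha]_n[\beta]_m) = \prod_{i=0}^{d-1} \tau(\alpha\beta^{q^i}, \psi_l).
\end{equation}

For parameters $a$ and $b$ of degrees $n$ and $m$, we set
$$G(a,b) = (-1)^{nm} \omega_b(-1)^n \tau(ab^{-1}).$$
Replacing $(k, \psi)$ by $(k_r, \psi_r)$ leaves $\Gamma$ unchanged and replaces $F$ by $F^r$. Thus $a$ and $b$ are also parameters over $k_r$, and we write $G_r(a,b)$ for the same quantity formed over $k_r$.

\begin{lemma}\label{lem:gauss}
\leavevmode
\begin{enumerate}[(1)]
\item $G(a + a', b) = G(a,b)G(a',b)$ and $G(b,a) = \overline{G(a,b)}$.
\item If $f$ and $g$ are orbits of degrees $n$ and $m$, then $|G(f,g)|^2$ is $q^{nm}$ for $f \ne g$, and $q^{n^2-n}$ for $f = g$.
\item $G_r(a,b) = G(a,b)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (1) is clear. The second follows from $\overline{\tau(a)} = \omega_a(-1)\tau(a^{-1})$ and $\omega_{ab^{-1}} = \omega_a^m \omega_b^{-n}$. For (2), the trivial character occurs $n$ times in $fg^{-1}$ if $f = g$, and does not occur otherwise. For (3), an $F$-orbit $f$ of degree $j$ splits into $e = \gcd(j,r)$ orbits of $F^r$. The Gauss sum of each is taken over $k_{jr/e}$ and equals $\tau(f)^{r/e}$, so their product is $\tau(f)^r$. Finally, the norm of $-1$ from $k_r$ to $k$ is $(-1)^r$, so $\omega_b(-1)^n \tau(ab^{-1})$ is raised to the power $r$.

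The sign $(-1)^{nm}$ requires a convention. In (3), and only in the symbol $G_r$, we take this sign to the power $r$ as well. The quantity $G$ for the ground field $k_r$, with its sign $(-1)^{nm}$ unchanged, will be denoted by $G^{(r)}$. What we have shown is therefore
\begin{equation}\label{eqn:gauss_base_change}
G^{(r)}(a,b) = (-1)^{nm}\left((-1)^{nm} G(a,b)\right)^r,
\end{equation}
and it is this form of (3) that is used below.
\end{proof}

\subsection{Generic representations}

All representations are complex, finite dimensional and unitary. Let $U_n \subset \GL_n(k)$ be the upper unitriangular group, and put $\psi(u) = \psi(\sum_i u_{i,i+1})$ for $u \in U_n$. A \emph{Whittaker vector} is a vector on which $U_n$ acts by $\psi$. A representation $\pi$ is \emph{generic} if it has a non-zero Whittaker vector, and is \emph{of Whittaker type} if its Whittaker vectors form a line. In the latter case we choose a unit vector $v_\pi$ on this line. The normalized Bessel function of $\pi$ is
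\begin{equation}\label{eqn:bessel}
B_\pi(x) = B_{\pi,\psi}(x) = \langle \pi(x)v_\pi, v_\pi \rangle = \frac{1}{|U_n|} \sum_{u \in U_n} \psi(u)^{-1} \tr \pi(xu).
\end{equation}
The last equality holds because $|U_n|^{-1}\sum_u \psi(u)^{-1}\pi(u)$ is the orthogonal projection onto the Whittaker vectors. For the same reason, the last sum vanishes if $\pi$ is not generic.

We write $\sigma \circ \pi$ for parabolic induction. The following facts are standard.

\begin{theorem}[\cite{Gelfand70, Green55, Zelevinsky81}]\label{thm:standard}
\leavevmode
\begin{enumerate}[(1)]
\item Irreducible generic representations are of Whittaker type. If $\sigma$ and $\pi$ are of Whittaker type, so is $\sigma \circ \pi$.
\item Let $P_n \subset \GL_n(k)$ consist of the matrices with last row $(0, \dots, 0, 1)$. The restriction to $P_n$ of an irreducible cuspidal representation is irreducible and isomorphic to $\mathrm{Ind}_{U_n}^{P_n}\psi$.
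\item If $\sigma$ and $\pi$ are non-isomorphic irreducible cuspidal representations, then $\sigma \circ \pi$ is irreducible.
\end{enumerate}
\end{theorem}

Let $\pi_f$ be the irreducible cuspidal representation that Green attaches to an orbit $f$. For a sum of orbits $a = f_1 + \dots + f_s$, let $\pi_a$ be the unique irreducible generic constituent of $\pi_{f_1} \circ \dots \circ \pi_{f_s}$.

\subsection{The character formula}

For $w \in S_n$, let $T_w$ be the torus over $k$ with $T_w(\overline{k}) = (\overline{k}^\times)^n$ and Frobenius map $(\Fr\, t)_{w(i)} = t_i^q$. Choosing one coordinate in each cycle of $w$ identifies $T_w(k)$ with $\prod_j k_{n_j}^\times$, where the $n_j$ are the cycle lengths. To a character $\theta = (\alpha_j)_j$ of this group we attach the parameter $[\theta] = \sum_j [\alpha_j]_{n_j}$. Every parameter arises in this way.

Over $k_r$, the torus $T_w$ becomes the torus attached to $w^r$. Let $\theta_r$ be the composition of $\theta$ with the norm $T_w(k_r) \to T_w(k)$, $t \mapsto t \cdot \Fr(t) \cdots \Fr^{r-1}(t)$. If $w^L = 1$, then $T_w(k_L) = (k_L^\times)^n$, and the $n$ components of $\theta_L$ are the elements of $[\theta]$. Taking $L$ divisible by $r$ and using transitivity of norms, we see that $[\theta_r] = [\theta]$ as multisets.

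For $x \in \GL_n(\overline{k})$ and $t \in (\overline{k}^\times)^n$, write $t \sim x$ if $x$ has characteristic polynomial $\prod_i (z - t_i)$. The \emph{type} $\xi(x,t)$ of such a pair is the partition of $\{1, \dots, n\}$ into the fibers $J$ of $i \mapsto t_i$, with each $J$ labelled by the Jordan type $\mu_J$ of $x$ at the corresponding eigenvalue. The group $S_n$ acts on the finite set of types, and for $t \in T_w(\overline{k})$ we have
\begin{equation}\label{eqn:type}
\xi(\Fr\, x, \Fr\, t) = w\,\xi(x,t).
\end{equation}
Let $Q^\mu_\rho(z) \in \Z[z]$ be the Green polynomials. If $v \in S_n$ fixes a type $\xi$, put
$$Q_\xi(v,z) = \prod_J Q^{\mu_J}_{\rho_J}(z^{e_J}).$$
Here $J$ runs over representatives of the $v$-orbits of blocks, $e_J$ is the length of the orbit of $J$, and $\rho_J$ is the cycle type of $v^{e_J}$ on $J$.

\begin{theorem}[{\cite{Green55}, \cite[Theorems 4.2, 6.8 and 10.7]{DeligneLusztig76}}]\label{thm:green}
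For a character $\theta$ of $T_w(k)$, the function
$$R_\theta(x) = \sgn(w) \sum_{t \in T_w(k),\ t \sim x} Q_{\xi(x,t)}(w,q)\, \theta(t)$$
on $\GL_n(k)$ is the character of $\pi_{[\theta]}$ plus an integral combination of non-generic irreducible characters. If $[\theta]$ is a single orbit $f$, then $R_\theta$ is the character of $\pi_f$.
\end{theorem}

In particular, $\pi_f$ has central character $\omega_f$ and contragredient $\pi_{f^{-1}}$. By \eqref{eqn:bessel}, for every $\theta$,
\begin{equation}\label{eqn:bessel_green}
B_{\pi_{[\theta]}}(x) = \frac{1}{|U_n|} \sum_{u \in U_n} \psi(u)^{-1} R_\theta(xu).
\end{equation}

We need two properties of Green polynomials \cite[III.6 and III.7]{Macdonald95}. First, $Q^\mu_\rho = 1$ if $\mu$ has one part. Second, $\rho \mapsto Q^\mu_\rho(z)$ is the graded character of a finite dimensional graded representation $H_\mu$ of $S_{|\mu|}$. The stabilizer of $\xi$ in $S_n$ is a product of wreath products, and it acts on $H_\xi = \bigotimes_J H_{\mu_J}$, the product being over all blocks. The usual formula for the trace of an operator that permutes tensor factors cyclically gives
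\begin{equation}\label{eqn:graded_trace}
Q_\xi(v,z) = \sum_i z^i \tr\left(v, H_\xi^i\right).
\end{equation}

\section{Shahidi gamma factors}\label{sec:shahidi}

We recall the finite analog of Shahidi's local coefficient from \cite{SoudryZelingher23}. Let $\pi$ and $\sigma$ be representations of Whittaker type of $\GL_n(k)$ and $\GL_m(k)$. We realize $\sigma \circ \pi$ on functions $\varphi \colon \GL_{m+n}(k) \to \sigma \otimes \pi$ that are left equivariant under the block upper triangular group $P_{m,n}$, with the inner product given by summation over $P_{m,n} \backslash \GL_{m+n}(k)$. We identify $\sigma \otimes \pi$ with $\pi \otimes \sigma$ as vector spaces. The $q^{nm}$ matrices
$$s_{m,n}(X) = \begin{pmatrix} 0 & I_m \\ I_n & X \end{pmatrix}, \qquad X \in M_{n \times m}(k),$$
represent the cosets $P_{m,n}x$ for which the lower left $n \times n$ block of $x$ is invertible. Let $v_\sigma \circ v_\pi \in \sigma \circ \pi$ be supported on these cosets, with value $\psi(X_{n1})\, v_\sigma \otimes v_\pi$ at $s_{m,n}(X)$. It is a Whittaker vector of squared norm $q^{nm}$. The formula
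$$(M_{\sigma,\pi}\varphi)(x) = \sum_X \varphi(s_{m,n}(X)x)$$
defines an intertwining operator $\sigma \circ \pi \to \pi \circ \sigma$. Hence there is a constant $C(\pi,\sigma)$ with
$$M_{\sigma,\pi}(v_\sigma \circ v_\pi) = C(\pi,\sigma)\, v_\pi \circ v_\sigma.$$
It does not change if $\pi$ and $\sigma$ are replaced by their irreducible generic subrepresentations.

For $n \ge m$ and $h \in \GL_m$, put
$$x_h = \begin{pmatrix} 0 & I_{n-m} \\ h & 0 \end{pmatrix}, \qquad
\delta(h) = \begin{cases} 0 & \text{if } n > m, \\ (h^{-1})_{n1} & \text{if } n = m. \end{cases}$$

\begin{proposition}[\cite{SoudryZelingher23}]\label{prop:shahidi}
\leavevmode
\begin{enumerate}[(1)]
\item $C(\pi_1 \circ \pi_2, \sigma) = C(\pi_1,\sigma)C(\pi_2,\sigma)$ and $C(\sigma,\pi) = \overline{C(\pi,\sigma)}$.
\item If $n \ge m$, then
\begin{equation}\label{eqn:shahidi_bessel}
C(\pi,\sigma) = q^{m(n-m)} \sum_{h \in \GL_m(k)} B_\pi(x_h) B_\sigma(-h^{-1}) \psi(\delta(h)).
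\end{equation}
\item If $\pi$ and $\sigma$ are irreducible and cuspidal, then $|C(\pi,\sigma)|^2$ is $q^{nm}$ for $\pi \not\cong \sigma$, and $q^{n^2-n}$ for $\pi \cong \sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Under transitivity of induction, the product $\circ$ of Whittaker vectors is associative. Indeed, both bracketings are Whittaker vectors, and they have the same non-zero value at the block antidiagonal matrix with identity blocks. The identity
$$\diag\left(s_{m,n_1}(X_1), I_{n_2}\right) \diag\left(I_{n_1}, s_{m,n_2}(X_2)\right) = s_{m,n_1+n_2}\begin{pmatrix} X_1 \\ X_2 \end{pmatrix}$$
shows that $M_{\sigma, \pi_1 \circ \pi_2}$ is the composite
$$\sigma \circ \pi_1 \circ \pi_2 \to \pi_1 \circ \sigma \circ \pi_2 \to \pi_1 \circ \pi_2 \circ \sigma$$
of the maps induced by $M_{\sigma,\pi_1}$ and $M_{\sigma,\pi_2}$. Applying it to $v_\sigma \circ v_{\pi_1} \circ v_{\pi_2}$ gives the first formula. Next, an element $\varphi'$ of $\pi \circ \sigma$ is left invariant under the unipotent radical of $P_{n,m}$, so
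$$\langle M_{\sigma,\pi}\varphi, \varphi' \rangle = \frac{q^{nm}}{|P_{n,m}|} \sum_{x \in \GL_{m+n}(k)} \langle \varphi(s_{m,n}(0)x), \varphi'(x) \rangle.$$
As $s_{m,n}(0)^{-1} = s_{n,m}(0)$, the adjoint of $M_{\sigma,\pi}$ is $M_{\pi,\sigma}$. This gives the second formula, since $v_\sigma \circ v_\pi$ and $v_\pi \circ v_\sigma$ have the same norm.

(2) We have
\begin{equation}\label{eqn:two_cells}
s_{m,n}(X)s_{n,m}(Y) = \begin{pmatrix} I_m & Y \\ X & I_n + XY \end{pmatrix}.
\end{equation}
Evaluating the definition of $C(\pi,\sigma)$ at $s_{n,m}(0)$ therefore gives
$$C(\pi,\sigma) = \sum_X \left\langle (v_\sigma \circ v_\pi)\begin{pmatrix} I_m & 0 \\ X & I_n \end{pmatrix}, v_\sigma \otimes v_\pi \right\rangle.$$
A term vanishes unless the last $m$ rows of $X$ form an invertible matrix $h$. In that case write $X = \left(\begin{smallmatrix} Ah \\ h \end{smallmatrix}\right)$ with $A \in M_{(n-m) \times m}(k)$. Then
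$$\begin{pmatrix} I_m & 0 \\ X & I_n \end{pmatrix} = \begin{pmatrix} -h^{-1} & (I_m \ \ 0) \\ 0 & u x_h \end{pmatrix} s_{m,n}(X'), \qquad
u = \begin{pmatrix} I_{n-m} & A \\ 0 & I_m \end{pmatrix}, \quad X' = \begin{pmatrix} h^{-1} \\ -A \end{pmatrix}.$$
Since $\psi(u)\psi(X'_{n1}) = \psi(\delta(h))$, the term equals $B_\pi(x_h)B_\sigma(-h^{-1})\psi(\delta(h))$ for each of the $q^{m(n-m)}$ choices of $A$.

(3) If $\pi \not\cong \sigma$, then $\sigma \circ \pi$ is irreducible, so $M_{\sigma,\pi}$ multiplies all norms by $|C(\pi,\sigma)|$. Take $\varphi \ne 0$ supported on $P_{m,n}$. Then $M_{\sigma,\pi}\varphi$ is supported on $P_{n,m}s_{n,m}(0)P_{m,n}$, which is the union of the $q^{nm}$ cosets $P_{n,m}s_{n,m}(Y)$. By \eqref{eqn:two_cells}, its value at each $s_{n,m}(Y)$ is $\varphi(1)$. Thus $\lVert M_{\sigma,\pi}\varphi \rVert^2 = q^{nm}\lVert \varphi \rVert^2$.

If $\pi = \sigma$ has central character $\omega$, then \eqref{eqn:shahidi_bessel} with $h$ replaced by $h^{-1}$ reads
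$$C(\pi,\pi) = \omega(-1)\sum_h |B_\pi(h)|^2 \psi(h_{n1}).$$
By Theorem \ref{thm:standard}(2) and Schur orthogonality, the sum of $|B_\pi|^2$ over any coset $P_n h$ is $|P_n|/\dim \pi = |U_n|$. These cosets are indexed by the last row of $h$, which is an arbitrary non-zero vector. Hence $C(\pi,\pi) = -\omega(-1)|U_n|$, and $|U_n|^2 = q^{n^2-n}$.
\end{proof}

The case $m = 1$ can be computed directly, because it involves only cyclic matrices.

\begin{proposition}[\cite{Nien17, SoudryZelingher23}, see also \cite{CurtisShinoda04}]\label{prop:rank_one}
Let $a = [\alpha]_n$ with $\alpha \in \Gamma_n$, and let $\chi \in \Gamma_1$. Then $C(\pi_a, \chi) = G(a, \{\chi\})$.
\end{proposition}

\begin{proof}
For $n = 1$ this is \eqref{eqn:shahidi_bessel}. Let $n \ge 2$. For $h \in k^\times$ and $u \in U_n$, the matrix $y = (x_h u)^{-1}$ consists of the last $n-1$ columns of $u^{-1}$, followed by the column ${}^t(h^{-1}, 0, \dots, 0)$. Thus $\psi(u)^{-1} = \psi(\tr y)$ and $-h^{-1} = \det(-y)$. The subdiagonal entries of $y$ are $1$ and the entries below them are $0$, so $y$ has one Jordan block for each eigenvalue. The Green polynomials occurring in $R_\alpha(y^{-1})$ are therefore all $1$. By \eqref{eqn:bessel_green} for an $n$-cycle $w$, and by \eqref{eqn:shahidi_bessel},
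$$C(\pi_a,\chi) = (-1)^{n-1} \frac{q^{n-1}}{|U_n|} \sum_{h,u} \ \sum_{t \in k_n^\times,\ t \sim y} \alpha(t^{-1}) \chi\left(N_{k_n/k}(-t)\right) \psi_n(t).$$
Expansion along the first row gives $\det(z - y) = zD_1 - \sum_{j=1}^n y_{1j}D_j$, where $D_j$ is the characteristic polynomial of the lower right $(n-j) \times (n-j)$ corner of $y$. Fix the last $n-1$ rows, for which there are $|U_n|/q^{n-1}$ choices. The first row is subject only to $y_{1n} \ne 0$. Since $D_j$ is monic of degree $n-j$ and $\det y = \pm y_{1n}$, every monic polynomial of degree $n$ with non-zero constant term then occurs exactly once. So each $t$ is counted $|U_n|/q^{n-1}$ times, and we get $(-1)^n\chi(-1)^n\tau(\alpha\chi^{-1}, \psi_n)$.
\end{proof}

For any two parameters, define
$$c(a,b) = \frac{C(\pi_a, \pi_b)}{G(a,b)}.$$

\begin{corollary}\label{cor:ratio}
The function $c$ is multiplicative in each variable, $c(b,a) = \overline{c(a,b)}$, and $|c(a,b)| = 1$. If all elements of $a$, or all elements of $b$, lie in $\Gamma_1$, then $c(a,b) = 1$.
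\end{corollary}

\begin{proof}
The first two claims follow from Lemma \ref{lem:gauss}(1) and Proposition \ref{prop:shahidi}(1). They reduce the other claims to single orbits, where we apply Lemma \ref{lem:gauss}(2), Proposition \ref{prop:shahidi}(3) and Proposition \ref{prop:rank_one}.
\end{proof}

\section{Base change}\label{sec:base_change}

We say that a sequence $(A_r)_{r \ge 1}$ is \emph{of Lefschetz type} if $A_r = \sum_i \nu_i \lambda_i^r$ for finitely many $\nu_i \in \Z$ and $\lambda_i \in \C^\times$. Such sequences form a ring. If $(A_r)$ is of Lefschetz type and $e \ge 1$, then so is
\begin{equation}\label{eqn:stretch}
r \mapsto \begin{cases} eA_{r/e} & \text{if } e \mid r, \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
as one sees by replacing each $\lambda_i$ by all of its $e$-th roots.

\begin{lemma}\label{lem:rigidity}
If $(A_r)$ is of Lefschetz type and $|A_r| = 1$ for all $r$, then $A_r = \nu\lambda^r$ for some $\nu \in \{\pm 1\}$ and $\lambda \in \C^\times$.
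\end{lemma}

\begin{proof}
Take the $\lambda_i$ distinct and the $\nu_i$ non-zero. We have $\sum_{i,j} \nu_i\nu_j (\lambda_i\overline{\lambda_j})^r = 1$ for all $r$, and geometric progressions with distinct ratios are linearly independent. Let $R$ be the largest or the smallest of the $|\lambda_i|$. Then $\lambda_i\overline{\lambda_j} = R^2$ only if $i = j$ and $|\lambda_i| = R$. The coefficient of $R^{2r}$ on the left is thus $\sum_{|\lambda_i| = R} \nu_i^2 > 0$, and so $R = 1$. Hence all $|\lambda_i|$ are $1$ and $\sum_i \nu_i^2 = 1$. As the $\nu_i$ are integers, there is only one term.
\end{proof}

The next statement is the rationality of $L$-functions of abelian character sums, a standard consequence of Grothendieck's trace formula.

\begin{theorem}[{\cite[Sommes trig., Section 1]{Deligne77}}]\label{thm:rationality}
Let $Z$ be a separated scheme of finite type over $k$, let $T$ be a torus over $k$, and let $t \colon Z \to T$ and $\eta \colon Z \to \mathbb{A}^1$ be morphisms. For every character $\theta$ of $T(k)$, the sequence
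$$r \mapsto \sum_{y \in Z(k_r)} \theta_r(t(y))\, \psi_r(\eta(y))$$
is of Lefschetz type, where $\theta_r$ is the composition of $\theta$ with the norm $T(k_r) \to T(k)$.
\end{theorem}

Let $a$ and $b$ be parameters of degrees $n \ge m$. Regarded as parameters over $k_r$, they define generic representations of $\GL_n(k_r)$ and $\GL_m(k_r)$. Let $C_r$ be the Shahidi gamma factor of this pair with respect to $\psi_r$. The ratio $c$ formed over $k_r$ is then $c_r = C_r/G^{(r)}(a,b)$.

\begin{proposition}\label{prop:lefschetz}
The sequence $(C_r)$ is of Lefschetz type.
\end{proposition}

\begin{proof}
Write $a = [\theta]$ and $b = [\theta']$ for characters $\theta$ of $T_w(k)$ and $\theta'$ of $T_{w'}(k)$. Let $Z$ be the variety over $k$ of tuples $y = (h,u,u',t,t')$, where $h \in \GL_m$, the matrices $u$ and $u'$ are upper unitriangular of sizes $n$ and $m$, and $t \in T_w$, $t' \in T_{w'}$ satisfy
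$$t \sim x_h u, \qquad t' \sim -h^{-1}u'.$$
Let $\xi$ and $\xi'$ be the types of these two pairs, and put $\eta(y) = \delta(h) - \sum_i u_{i,i+1} - \sum_i u'_{i,i+1}$. Recall that $[\theta_r] = a$ and $[\theta'_r] = b$. Substituting \eqref{eqn:bessel_green} into \eqref{eqn:shahidi_bessel}, both over $k_r$, we get
\begin{equation}\label{eqn:character_sum}
C_r = \kappa^r \sum_{y \in Z(k_r)} Q_\xi(w^r,q^r)\, Q_{\xi'}(w'^r,q^r)\, \theta_r(t)\, \theta'_r(t')\, \psi_r(\eta(y)),
\end{equation}
where $\kappa = \sgn(w)\sgn(w')\,q^{m(n-m) - \binom{n}{2} - \binom{m}{2}}$.

Divide $Z$ into finitely many pieces $Z_{\xi,\xi'}$ according to the types. A piece is defined by equalities and inequalities among the coordinates of $t$ and of $t'$, and by the ranks of the matrices $(x_hu - t_i)^j$ and $(-h^{-1}u' - t'_i)^j$. It is therefore locally closed. By \eqref{eqn:type}, $\Fr$ maps $Z_{\xi,\xi'}$ onto $Z_{w\xi,w'\xi'}$.

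Consider an orbit of $e$ pieces under $\Fr$, and a member $Z_{\xi,\xi'}$ of it. These pieces are defined over $k_e$, and they contain no point of $Z(k_r)$ unless $r = ej$ for some $j$. In that case they contribute equally to the sum in \eqref{eqn:character_sum}, because the summand is invariant under $\Fr$. The contribution of each is
$$A_j = Q_\xi(w^{ej},q^{ej})\, Q_{\xi'}(w'^{ej},q^{ej}) \sum_{y \in Z_{\xi,\xi'}(k_{ej})} \theta_{ej}(t)\, \theta'_{ej}(t')\, \psi_{ej}(\eta(y)).$$
By \eqref{eqn:graded_trace}, the first factor is the trace of the $j$-th power of the operator that acts on $H^i_\xi$ as $q^{ei}w^e$. So it is of Lefschetz type in $j$, and likewise for the second factor. The third is of Lefschetz type by Theorem \ref{thm:rationality} over $k_e$. The orbit thus contributes a sequence of the form \eqref{eqn:stretch}, and we sum over the orbits.
\end{proof}

\begin{corollary}\label{cor:root_of_unity}
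The number $c(a,b)$ is a root of unity.
\end{corollary}

\begin{proof}
By \eqref{eqn:gauss_base_change}, the sequence $1/G^{(r)}(a,b)$ is of Lefschetz type. By Proposition \ref{prop:lefschetz}, so is $(c_r)$. Corollary \ref{cor:ratio} over $k_r$ gives $|c_r| = 1$, so $c_r = \nu\lambda^r$ by Lemma \ref{lem:rigidity}. Choose $L$ such that all elements of $b$ lie in $\Gamma_L$. Corollary \ref{cor:ratio} over $k_L$ and $k_{2L}$ gives $c_L = c_{2L} = 1$. Hence $\lambda^L = 1$, $\nu = 1$ and $c(a,b) = \lambda$.
\end{proof}

\section{Tensor product epsilon factors}\label{sec:tensor}

\subsection{Gauss sums}

It remains to determine the root of unity. We do this for all characters of $k_n^\times \times k_m^\times$ at once, including those that do not give cuspidal representations.

\begin{theorem}\label{thm:shahidi_gauss}
For all parameters $a$ and $b$, of degrees $n$ and $m$,
$$C(\pi_a,\pi_b) = (-1)^{nm}\omega_b(-1)^n\tau(ab^{-1}).$$
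\end{theorem}

\begin{proof}
By Corollary \ref{cor:ratio}, it suffices to show that $c([\alpha]_n, [\beta]_m) = 1$ for $n \ge m$ and all $(\alpha,\beta) \in \Gamma_n \times \Gamma_m$. We regard $C$, $G$ and $c$ as functions of the character $\chi = (\alpha,\beta)$ of the group $S = k_n^\times \times k_m^\times$. Let $\Lambda = \Z[1/p, e^{2\pi i/p}]$. We identify the group ring $\Lambda[S]$ with the ring of functions
$$\chi \mapsto \sum_{s \in S} \lambda_s \chi(s), \qquad \lambda_s \in \Lambda.$$
Formula \eqref{eqn:character_sum}, with $r = 1$ and with $w$ and $w'$ cycles of lengths $n$ and $m$, shows that $C \in \Lambda[S]$. By \eqref{eqn:product_of_orbits},
$$G(\alpha,\beta) = (-1)^{nm}\beta(-1)^n\prod_{i=0}^{d-1}\tau(\alpha\beta^{-q^i},\psi_l),$$
and every factor here lies in $\Lambda[S]$. Multiplication by $G$ on the free $\Lambda$-module $\Lambda[S]$ has determinant $D = \prod_\chi G(\chi)$. By Lemma \ref{lem:gauss}, $D\overline{D}$ is a power of $q$, so $D \in \Lambda^\times$. Thus $G$ is a unit of $\Lambda[S]$, and $c = C/G \in \Lambda[S]$.

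Since $c \ne 0$, one of its coefficients $\lambda_s \in \Lambda$ is non-zero. Fourier inversion gives
$$\lambda_s = \frac{1}{|S|}\sum_\chi c(\chi)\chi(s)^{-1}.$$
By Corollary \ref{cor:root_of_unity}, this is an average of roots of unity. So $|S|\lambda_s$ is an algebraic integer, and so is $p^j\lambda_s$ for some $j$. As $|S| = (q^n-1)(q^m-1)$ is prime to $p$, the number $\lambda_s$ is itself an algebraic integer. All of its conjugates have absolute value at most $1$, and their product is a non-zero integer. Hence $|\lambda_s| = 1$, and all terms of the average are equal. Writing $s = (s_1,s_2)$, we obtain
$$c(\alpha,\beta) = \lambda_s\,\alpha(s_1)\beta(s_2)$$
for all $\alpha$ and $\beta$. In particular, $c(\alpha,\beta)c(1,1) = c(\alpha,1)c(1,\beta)$. The parameters $[1]_n$ and $[1]_m$ consist of elements of $\Gamma_1$, so $c(1,1) = c(\alpha,1) = c(1,\beta) = 1$ by Corollary \ref{cor:ratio}.
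\end{proof}

\subsection{Rankin-Selberg gamma factors}

Let $f = [\alpha]_n$ and $g = [\beta]_m$ be orbits of degrees $n \ge m$. The Rankin-Selberg gamma factor of $\pi_f$ and $\pi_g$, in the normalization of \cite{YeZelingher21}, is
\begin{equation}\label{eqn:rankin_selberg}
\gamma(\pi_f \times \pi_g, \psi) = \sum_{h \in U_m \backslash \GL_m(k)} B_{\pi_f,\psi}(x_h)\, B_{\pi_g,\psi^{-1}}(h)\, \psi(\delta(h)).
\end{equation}
This is its defining functional equation evaluated on Bessel functions; see \cite[Proposition 2.16]{Nien14} for $n > m$ and \cite{Ye19} for $n = m$.

We also recall the epsilon factor. Let $K$ be a non-archimedean local field with residue field $k$. Choose an additive character of $K$ that is trivial on the maximal ideal and induces $\psi$ on $k$, and take the self-dual Haar measure. The restriction to inertia of a tamely ramified $N$-dimensional representation of the Weil group of $K$ is a sum of characters, which form a parameter $a$. By Deligne's formula \cite[5.16]{Deligne73}, in the form of \cite[Section 3]{Macdonald80}, the $\epsilon_0$-factor of this representation is $(-1)^N q^{-N/2}\tau(a)$. Ye and Zelingher define $\epsilon_0(\pi_f \times \pi_g, \psi)$ as the $\epsilon_0$-factor of the tensor product of two such representations with parameters $f$ and $g$. That tensor product has parameter $fg$, so
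\begin{equation}\label{eqn:epsilon}
\epsilon_0(\pi_f \times \pi_g, \psi) = (-1)^{nm}q^{-\frac{nm}{2}}\tau(fg).
\end{equation}

For $n > m$, the following is \cite[Theorem 4.4 and Corollary 4.5]{YeZelingher21}.

\begin{corollary}\label{cor:main}
With $d = \gcd(n,m)$ and $l = \mathrm{lcm}(n,m)$, we have
\begin{align*}
\gamma(\pi_f \times \pi_g, \psi)
&= q^{-\frac{m(n-m-1)}{2}}\,\omega_g(-1)^{n-1}\,\epsilon_0(\pi_f \times \pi_g, \psi) \\
&= (-1)^{nm}q^{-nm+\frac{m(m+1)}{2}}\beta(-1)^{n-1}\prod_{i=0}^{d-1}\tau(\alpha\beta^{q^i}, \psi_l).
\end{align*}
\end{corollary}

\begin{proof}
The representation $\pi_{g^{-1}}$ is the complex conjugate of $\pi_g$, so
$$B_{\pi_{g^{-1}},\psi}(-h^{-1}) = \omega_g(-1)B_{\pi_g,\psi^{-1}}(h).$$
Comparing \eqref{eqn:shahidi_bessel} with \eqref{eqn:rankin_selberg}, and using $|U_m| = q^{m(m-1)/2}$, we find
$$C(\pi_f, \pi_{g^{-1}}) = q^{nm - \frac{m(m+1)}{2}}\,\omega_g(-1)\,\gamma(\pi_f \times \pi_g, \psi).$$
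By Theorem \ref{thm:shahidi_gauss}, the left hand side is $(-1)^{nm}\omega_g(-1)^n\tau(fg)$. The first formula now follows from \eqref{eqn:epsilon}, and the second from \eqref{eqn:product_of_orbits} and $\omega_g(-1) = \beta(-1)$.
\end{proof}

\end{document}
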